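\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof of the Characterization of\\ Stable Market Segmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haghpanah and Siegel call a segmentation of a monopolist's market stable if every alternative that changes consumers' payoffs is opposed by one of its segments. They show that a segmentation is stable exactly when, after segments with equal prices are merged, it is efficient and saturated. We give a shorter, self-contained proof. One deviation shows that both properties are necessary. For sufficiency, we take an unopposed alternative, cap each consumer's price at her value, and look at the consumers who pay the least among those who gain. They can join an existing coalition without raising its price, which saturation rules out.
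\end{abstract}

\section{Introduction}

When a seller charges different prices to different groups, what a consumer pays depends on who else is in her group. Consumers therefore disagree about how the market should be divided. Which divisions survive if each group can veto a change that hurts some of its members and helps none?

\citet{HS22} call these segmentations \emph{stable}, and their main theorem identifies them. Merge the segments that share a price. The original segmentation is stable if and only if the merged one is \emph{efficient}, so that everyone buys, and \emph{saturated}, so that no segment can take in consumers from a more expensive segment and keep its price.

Their proof first restates saturation in terms of ties among optimal prices and shows that stable segmentations are Pareto undominated. It then uses one deviation for the necessity of efficiency and another for the necessity of saturation. Sufficiency is an induction on prices. Each step compares a coalition with its counterpart in an alternative segmentation, and deals separately with the consumers the coalition may have lost and those it may have gained.

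We prove the same theorem without the restatement of saturation, Pareto dominance, or the induction. The main step is in the sufficiency direction. Given an alternative that no segment opposes, cap each consumer's price in the alternative at her value. This changes no one's surplus and keeps prices optimal. Let $p$ be the lowest capped price among the consumers who gain, and let $D$ be the set of those who gain and have this capped price. We show that
\[
\{\text{consumers with capped price } p\}=\{\text{consumers with original price } p\}\cup D.
\]
So the coalition with price $p$ loses no one and takes in $D$ at an unchanged price. An averaging argument turns this into a violation of saturation. The same averaging argument serves in the necessity direction, where a single deviation covers both inefficiency and non-saturation.

Section~\ref{sec:literature} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:stable} defines stability and proves the theorem. Section~\ref{sec:conclusions} concludes.

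\subsection{Related literature}\label{sec:literature}

The model, the definitions, and the theorem are those of \citet[Theorem 1]{HS22}. We keep three ideas from their proof: pooling non-buyers with a few buyers, disarming all the segments with a given price by rewarding a few members of each, and looking at low prices first. Our Lemma~\ref{lem:replace} does the work of their Lemma~1, but is proved directly. The characterization also appears in an earlier draft \citep{HS22early} and in a later one \citep{HS23}, which adds an equivalence with a ``weakened core.'' We do not treat that concept. We have not been able to consult the proofs in these two drafts, so our comparisons are with the arXiv version.

\citet{BBM15} describe the welfare outcomes of all segmentations of a market. Their analysis uses the convexity of the set of markets in which a given price is optimal, which also underlies Lemma~\ref{lem:replace}. \citet{AGB24} study redistributive segmentations, and show that efficiency is without loss by reassigning each non-buyer to a segment priced at her value. Capping prices, as in Lemma~\ref{lem:cap}, is this operation. Our contribution is to apply it to the alternative segmentation and combine it with the choice of the lowest-paying gainers. \citet{KLLY26} study a non-cooperative model in which consumers choose their segments. They also use small moves of consumers between segments, but for a different solution concept, which admits inefficient segmentations.

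No result from these papers is used below.

\section{Model}\label{sec:model}

The set of consumers is $[0,1]$, with Lebesgue measure $\mu$. Consumer $c$ wants one unit of a good and values it at $v(c)\in V$, where $v$ is measurable and $V$ is a finite set of positive numbers. A monopolist produces at no cost and chooses prices from $V$. We ignore null sets throughout: ``all consumers'' means almost all, and a set ``contains'' consumers of some kind if it contains a positive measure of them.

A \emph{coalition} is a measurable set $C$ of consumers. The revenue from offering it price $p$ is
\[
R_C(p)=p\,\mu(\{c\in C: v(c)\geq p\}),
\]
and $p$ is \emph{optimal for} $C$ if it maximizes $R_C$ over $V$. In particular, every price is optimal for the empty coalition. We use two facts.
\begin{enumerate}
\item[(F1)] A price that is optimal for two disjoint coalitions is optimal for their union. This is because revenues add.
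\item[(F2)] If $p$ is optimal for $C$ and $\mu(C)>0$, then $C$ contains consumers with value $p$. Indeed, the optimal revenue is positive, and without such consumers the seller could raise the price and lose no sales.
\end{enumerate}

A \emph{segment} $(C,p)$ consists of a coalition of positive measure and a price that is optimal for it. A \emph{segmentation} $S$ consists of finitely many segments whose coalitions partition $[0,1]$. We write $p_S(c)$ for the price in the segment of consumer $c$. Her surplus at price $p$ is $CS(c,p)=\max\{v(c)-p,0\}$, and her surplus in $S$ is $CS(c,S)=CS(c,p_S(c))$. Segmentations $S$ and $T$ are \emph{surplus-equivalent} if $CS(c,S)=CS(c,T)$ for all consumers $c$.

\section{Stable Segmentations}\label{sec:stable}

We recall the solution concept of \citet{HS22}.

\begin{definition}[Objection and blocking]\label{def:objection}
Segment $(C,p)$ objects to segmentation $T$ if all consumers $c$ in $C$ have $CS(c,p)\geq CS(c,T)$ and $C$ contains consumers with $CS(c,p)>CS(c,T)$. Segmentation $S$ blocks $T$ if one of the segments of $S$ objects to $T$.
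\end{definition}

\begin{definition}[Stability]
Segmentation $S$ is stable if every segmentation is either blocked by $S$ or surplus-equivalent to $S$.
\end{definition}

\subsection{Characterization of Stable Segmentations}

Given a segmentation $S$ and a price $p\in V$, let $C_p=\{c:p_S(c)=p\}$. This coalition is empty if $S$ does not use $p$. By (F1), $p$ is optimal for $C_p$. The segments $(C_p,p)$, with $p$ ranging over the prices that $S$ uses, form the \emph{induced canonical segmentation} of $S$.

A segmentation is \emph{efficient} if each consumer's value is at least her price. By (F2), this is the same as each segment being priced at its lowest value. A segmentation is \emph{saturated} if, whenever $(C,p)$ and $(C',q)$ are among its segments, $p<q$, and $D\subseteq C'$ has positive measure, all the optimal prices for $C\cup D$ exceed $p$.

Our first lemma says that a coalition that can take in some consumers with values of at least $q$ can instead take in any smaller group with value exactly $q$.

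\begin{lemma}\label{lem:replace}
Let $p<q$ be prices, and let coalitions $D$ and $E$ be disjoint from coalition $C$. Suppose that all values in $D$ are at least $q$, all values in $E$ equal $q$, and $0<\mu(E)\leq\mu(D)$. If $p$ is optimal for $C$ and for $C\cup D$, then $p$ is optimal for $C\cup E$.
\end{lemma}
\begin{proof}
Let $t=\mu(E)/\mu(D)$. At a price $r\leq q$ everyone in $D$ and $E$ buys, so
\[
R_{C\cup E}(r)=(1-t)R_C(r)+tR_{C\cup D}(r),
\]
and both terms are largest at $r=p$. At a price $r>q$ no one in $E$ buys, so $R_{C\cup E}(r)=R_C(r)\leq R_C(p)\leq R_{C\cup E}(p)$.
\end{proof}

The \emph{capped price} of consumer $c$ in a segmentation $T$ is $\pi_T(c)=\min\{v(c),p_T(c)\}$. Whether or not she buys, her surplus is $v(c)-\pi_T(c)$.

\begin{lemma}\label{lem:cap}
Each price $p$ is optimal for the coalition $\{c:\pi_T(c)=p\}$.
\end{lemma}
\begin{proof}
This coalition consists of the buyers in the segments of $T$ with price $p$, together with the non-buyers with value $p$. Removing the non-buyers from a segment keeps its price optimal, because revenue at that price is unchanged and no other revenue rises. Price $p$ is also optimal for any set of consumers with value $p$. Now apply (F1).
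\end{proof}

\begin{theorem}[\citealp{HS22}]\label{thm:main}
Let $S$ be a segmentation and let $S^*$ be its induced canonical segmentation. Then $S$ is stable if and only if $S^*$ is efficient and saturated.
\end{theorem}
\begin{proof}
For a price $q$ that $S$ uses, a \emph{sample} of $C_q$ is a set of value-$q$ consumers in $C_q$ that contains consumers from every segment of $S$ with price $q$. By (F2), there are samples of arbitrarily small measure.

\medskip
\emph{Necessity.} Suppose that $S^*$ is not both efficient and saturated. We first find prices $p<q$ and a set $X\subseteq C_q$ such that $X$ includes a sample of $C_q$ and $p$ is optimal for $C_p\cup X$.
\begin{itemize}
\item If $S^*$ is inefficient, some $C_q$ includes a positive-measure set $A$ of consumers with a common value $p<q$. Let $X=A\cup E$, where $E$ is a sample with $q\mu(E)\leq p\mu(A)$. Then $p$ is optimal for $X$, and so for $C_p\cup X$ by (F1).
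\item If $S^*$ is efficient but not saturated, there are prices $p<q$ and a positive-measure set $D\subseteq C_q$ such that some price no higher than $p$ is optimal for $C_p\cup D$. By efficiency and (F2), this price is $p$, and all values in $D$ are at least $q$. By Lemma~\ref{lem:replace}, any sample $X$ with $\mu(X)\leq\mu(D)$ will do.
\end{itemize}
Obtain $T$ from $S^*$ by moving $X$ to $C_p$ at price $p$ and giving what remains of $C_q$, if anything, an optimal price. The consumers in the sample have surplus $0$ in $S$ and $q-p>0$ in $T$. So $T$ is not surplus-equivalent to $S$, and no segment of $S$ with price $q$ objects to $T$. Nor does any other segment, since its members' prices are unchanged. Thus $S$ is not stable.

\medskip
\emph{Sufficiency.} Let $S^*$ be efficient and saturated, and suppose that some segmentation $T$ is neither blocked by $S$ nor surplus-equivalent to it. The surplus of consumer $c$ is $v(c)-\pi_T(c)$ in $T$ and, by efficiency, $v(c)-p_S(c)$ in $S$. Call her a \emph{winner} if $\pi_T(c)<p_S(c)$. On a segment of $S$ that contains no winners we have $\pi_T=p_S$, since otherwise the segment would object to $T$. As $T$ is not surplus-equivalent to $S$, the winners have positive measure.

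Let $p$ be the lowest price for which the set $D$ of winners with $\pi_T=p$ has positive measure. Segments of $S$ with prices at most $p$ contain no winners, so $\pi_T=p_S$ wherever $p_S\leq p$. And the consumers with $p_S>p$ and $\pi_T=p$ are exactly those in $D$. Therefore
\[
\{c:\pi_T(c)=p\}=C_p\cup D,
\]
and $p$ is optimal for $C_p\cup D$ by Lemma~\ref{lem:cap}.

Let $q>p$ be the lowest price that consumers in $D$ face in $S$. By efficiency, all values in $D$ are at least $q$. Take a sample $E$ of $C_q$ with $\mu(E)\leq\mu(D)$. By Lemma~\ref{lem:replace}, $p$ is optimal for $C_p\cup E$. No one in $E$ has value $p$, so $C_p$ is nonempty by (F2). Thus $(C_p,p)$ and $(C_q,q)$ are segments of $S^*$ that violate saturation, a contradiction.
\end{proof}

\citet{HS22} word the weak inequality in Definition~\ref{def:objection} as holding for all consumers, and disregard null sets in their proof. The next example shows that the theorem needs the almost-everywhere reading that we have made explicit.

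\begin{example}
Consumers in $[0,\frac14)$, $[\frac14,\frac34)$, and $[\frac34,1]$ have values $1$, $2$, and $3$, respectively. Let
\[
S=\{([0,\tfrac12),1),\ ([\tfrac12,1],2)\},\qquad
T=\{([0,\tfrac12],1),\ ((\tfrac12,\tfrac34),2),\ ([\tfrac34,1],3)\}.
\]
\end{example}

Segmentation $S$ is efficient and is its own induced canonical segmentation. It is saturated because prices $1$ and $2$ tie in its first segment and all values in its second segment are at least $2$. The value-$3$ consumers are worse off in $T$, so $T$ is not surplus-equivalent to $S$. The first segment of $S$ is indifferent between $S$ and $T$. In the second, the single consumer $c=\frac12$ is better off in $T$. If she alone could prevent an objection, $S$ would not be stable.

\section{Conclusions}\label{sec:conclusions}

Both directions of Theorem~\ref{thm:main} turn on whether some coalition $C_p$ can keep its price while taking in consumers who pay more. Inefficiency and non-saturation each provide such an enlargement, and it can be arranged to reward members of every segment that might object. Conversely, once prices are capped, any unblocked alternative to an efficient segmentation that changes payoffs displays such an enlargement, at the lowest price paid by a winner.

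\begin{thebibliography}{9}

\bibitem[Augias et~al.(2024)]{AGB24}
Augias, V., A.~Ghersengorin, and D.~M.~A. Barreto. 2024. ``Redistribution Through Market Segmentation.'' arXiv:2406.14174.

\bibitem[Bergemann et~al.(2015)]{BBM15}
Bergemann, D., B.~Brooks, and S.~Morris. 2015. ``The Limits of Price Discrimination.'' \emph{American Economic Review} 105 (3): 921--957.

\bibitem[Haghpanah and Siegel(2022a)]{HS22early}
Haghpanah, N., and R.~Siegel. 2022a. ``A Cooperative Theory of Market Segmentation by Consumers.'' Working paper, February 15, 2022.

\bibitem[Haghpanah and Siegel(2022b)]{HS22}
Haghpanah, N., and R.~Siegel. 2022b. ``A Theory of Stable Market Segmentations.'' arXiv:2210.13194.

\bibitem[Haghpanah and Siegel(2023)]{HS23}
Haghpanah, N., and R.~Siegel. 2023. ``A Theory of Stable Market Segmentations.'' Working paper, draft of July 12, 2023.

\bibitem[Kuang et~al.(2026)]{KLLY26}
Kuang, Z., S.~Li, Y.~Liu, and Y.~Yu. 2026. ``Strategy-proof Market Segmentation against Price Discrimination.'' arXiv:2603.20609.

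\end{thebibliography}

\end{document}
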